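\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathfrak{X}_\zeta}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\con}{\mathfrak{c}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp bounds for the non-mixing times of self-affine tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the translation action on self-affine tilings with strongly totally non-Pisot expansion. Bufetov and Solomyak on the line, and Marshall-Maldonado in higher dimensions, proved logarithmic bounds for its spectral measures. We show that if every one-parameter subflow is ergodic, as is always the case on the line, then the translations of size at most $R$ at which a correlation exceeds a fixed threshold fill a volume of only $(\log R)^{O(1)}$. This is optimal. Without the ergodicity hypothesis we obtain a power saving, with the exact exponent for self-similar tilings. We also prove that the spectral measures have positive Hausdorff dimension, which yields polynomial rates of weak mixing for a dense set of observables.
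\end{abstract}

\maketitle

\section{Introduction}

A quasicrystal is recognized by the sharp spots in its diffraction picture. Many models of such materials are tilings produced by a \emph{substitution}: each tile is enlarged by a linear map $L$, the \emph{expansion}, and cut into copies of the original tiles. The same construction also gives tilings, no less ordered, whose diffraction has no spot other than the central one. The difference lies in the arithmetic of the eigenvalues of $L$.

The dynamical counterpart of the absence of spots is weak mixing of the translation action $(\phi_s)_{s\in\R^d}$ on the tiling space. This action is never strongly mixing \cite{DK,So97}. Its correlations therefore tend to zero only outside an exceptional set of translations, which has density zero. How small is this set, and how regular are the spectral measures that govern it?

The earlier results closest to ours are these.
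\begin{itemize}
\item A. Bufetov and B. Solomyak \cite{BS14} proved a log-H\"older bound for the spectral measures of self-similar tilings of the line whose expansion factor has another Galois conjugate outside the closed unit disk.
\item J. Marshall-Maldonado \cite{MM} extended this bound to tilings of $\R^d$ with diagonalizable, \emph{strongly totally non-Pisot} expansion (Definition \ref{def:stnp}). He deduced that Ces\`aro means of correlations decay like $(\log R)^{-\alpha}$, assuming polyhedral tiles when $L$ is not a similarity. His paper is our starting point.
\item Substitution $\Z$-actions are treated in \cite{BMS}, and suspension flows of Salem type in \cite{MS}.
\item Polynomial rates are known when there is a parameter that can be chosen at random, such as the shape of the tiles \cite{BS14,Tr}, a translation surface \cite{BS21,Fo} or an interval exchange \cite{AFS}. These theorems do not apply to a given self-affine tiling.
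\item J. Park and K. Park \cite{PP} studied the size of exceptional sets. For the Chacon transformation they found the threshold that reappears in Corollary \ref{cor:exceptional} below.
\end{itemize}

Our aim is to determine the size of the exceptional set for strongly totally non-Pisot substitutions. We assume neither that $L$ is diagonalizable nor that the tiles are polyhedra. For $f,g\in L^2$, with $f$ of zero mean, consider the set of \emph{non-mixing times}
\[
S_\epsilon(f,g)=\{s\in\R^d : |\langle f\circ\phi_s,g\rangle|\geq\epsilon\}.
\]
By Chebyshev's inequality, the rate in \cite{MM} bounds its volume in the cube $C_R=[-R,R]^d$ by $O(R^d(\log R)^{-\alpha})$. A polynomial rate would give $O(R^{d-\alpha})$. Our main result, Theorem \ref{thm:main}, states that if every line through the origin acts ergodically, then
\begin{equation}\label{eq:intro}
\vol\big(S_\epsilon(f,g)\cap C_R\big)\leq C(\log R)^{K}\qquad(R\geq2,\ \|g\|_2\leq1),
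\end{equation}
where $C$ and $K$ depend on $f$ and $\epsilon$. The observables need no regularity. The hypothesis on lines is necessary. It is automatic when $d=1$, and when $d=2$ and $L$ rotates by an irrational multiple of $\pi$ (Corollary \ref{cor:plane}).

The bound \eqref{eq:intro} is optimal, in that no single $K$ works for all $f$ and $\epsilon$. In fact, the action is mixing outside some set of volume growth at most $\Phi(R)$ if and only if $\Phi$ grows faster than every power of $\log R$ (Corollary \ref{cor:exceptional}). When some line is not ergodic, Theorem \ref{thm:main} still gives a power saving. For self-similar tilings the bound is then $R^{k+o(1)}$, where $k\leq d-1$ is the largest dimension of a non-ergodic subspace, and this exponent is exact.

Our second result, Theorem \ref{thm:dimension}, says that the spectral measure of any function of zero mean is H\"older once a set of arbitrarily small measure is removed. The exponent $\alpha>0$ depends only on the substitution. Hence spectral measures have Hausdorff dimension at least $\alpha$, and
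\[
\frac1{R^d}\int_{C_R}|\langle f\circ\phi_s,g\rangle|^2\,ds\leq C_f\|g\|_2^2\,R^{-\alpha}
\]
for a dense set of $f$ of zero mean. To our knowledge both results are new already for the tiling of the line given by $0\mapsto0111$, $1\mapsto0$. We do not prove the last inequality for every Lipschitz cylindrical function, and that question remains open. Salem expansions are not covered, and our constants are ineffective.

The obstacle to H\"older bounds is the possible existence of frequencies $\omega$ for which $\omega\cdot L^nv$ is close to an integer for most $n$, where $v$ runs over a basis of return vectors. We do not rule these frequencies out. We show instead that spectral measures give them no mass. The Subspace Theorem allows only boundedly many ways to enter a long stretch of such $n$, and it forces each way to have small mass. An $L^2$ estimate shows that the other scales cost only a bounded factor. As a result, spectral measures are spread out at all scales in a uniform way, and a convexity argument turns this into \eqref{eq:intro}.

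Section 2 recalls the background. Section 3 contains the estimates for structure factors and the arithmetic input. Section 4 proves the key lemma and the dimension bound. Section 5 shows that spectral measures are spread out, and Section 6 treats the non-mixing times.

\section{Background on tiling spaces}

We write $e[x]=e^{2\pi ix}$, and $\|x\|_{\R/\Z}$ for the distance from $x$ to $\Z$. On $\R^d$ we use the Euclidean norm $|\cdot|$ and the associated operator norm. Unless other dependences are indicated, $c$ and $C$ are positive constants that depend only on the substitution and may change from line to line.

\subsection{Substitutions and their dynamical systems}
A \textbf{tile} is a labelled compact subset of $\R^d$ equal to the closure of its interior. A \textbf{patch} is a finite set of tiles with disjoint interiors, and a \textbf{tiling} is a covering of $\R^d$ by tiles with disjoint interiors. Fix tiles $T_1,\dots,T_m$ and a linear map $L$ whose eigenvalues satisfy $|\lambda_1|\geq\dots\geq|\lambda_d|>1$. Put
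\[
A=L^{\sf T},\qquad\theta=|\det L|.
\]
A \textbf{substitution} $\zeta$ with expansion $L$ assigns to each $T_j$ a patch of translates of $T_1,\dots,T_m$ with union $LT_j$. It extends to patches and tilings by $\zeta(T_j+x)=\zeta(T_j)+Lx$. Write
\[
\zeta^n(T_j)=\{T_i+x : 1\leq i\leq m,\ x\in\D^n_{ij}\}.
\]
Then
\begin{equation}\label{eq:digits}
\D^{n+l}_{ij}=\bigcup_{i'}\big(L^n\D^l_{i'j}+\D^n_{ii'}\big),
\end{equation}
and each element has a unique such representation. The space $\X$ consists of the tilings each of whose patches has a translate inside some $\zeta^n(T_j)$. Translations act on it by $\phi_s(X)=X-s$, and $\zeta\circ\phi_s=\phi_{Ls}\circ\zeta$.

As in \cite{MM}, we always assume that $\zeta$ is \textbf{primitive} (the matrix $(\#\D^1_{ij})$ is primitive), \textbf{aperiodic} (no tiling in $\X$ has a nonzero period) and of \textbf{finite local complexity}. We use the following standard facts \cite{So97,So98,LMS,Pr}. The action is minimal and has a unique invariant probability measure $\mu$. The map $\zeta$ is a homeomorphism of $\X$ preserving $\mu$. Boundaries of tiles have zero volume, and $\theta$ is the Perron--Frobenius eigenvalue of $(\#\D^1_{ij})$.

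\begin{definition}[\cite{MM}]\label{def:stnp}
The substitution is \textbf{strongly totally non-Pisot} if every eigenvalue of $L$ is an algebraic integer with a Galois conjugate that has modulus greater than $1$ and is not an eigenvalue of $L$.
\end{definition}

\subsection{Spectral theory}
Let $L^2_0$ be the space of functions of zero mean in $L^2(\X,\mu)$. The \textbf{spectral measure} $\sigma_f$ of $f\in L^2$ is defined by
\[
\langle f\circ\phi_s,f\rangle=\int_{\R^d}e[-\omega\cdot s]\,d\sigma_f(\omega).
\]
The assignment $f\circ\phi_s\mapsto e[-\omega\cdot s]$ extends to an isometry from the closed span of the translates of $f$ onto $L^2(\sigma_f)$. We have $\sigma_{f\circ\zeta}=A_*\sigma_f$, and $\sigma_f(\{0\})=0$ for $f\in L^2_0$.

\begin{definition}
A linear subspace $E\subseteq\R^d$ is \textbf{ergodic} if the action $(\phi_s)_{s\in E}$ is ergodic. We denote by $k$ the largest dimension of a subspace that is not ergodic.
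\end{definition}

Thus $0\leq k\leq d-1$, and $k=0$ means that every line is ergodic. Conjugating by $\zeta$ shows that $E$ is ergodic if and only if $LE$ is.

\subsection{Relation between $\sigma_f$ and the structure factors}
For $\psi\in C_c(\R^d)$ put $\widehat\psi(\omega)=\int\psi(y)e[\omega\cdot y]\,dy$ and
\[
F_i\psi(X)=\sum_{x\,:\,T_i+x\in X}\psi(-x).
\]
The \textbf{diffraction measure} of the tiles of type $i$ is the positive measure $\gamma_i$ such that $\sigma_{F_i\psi}=|\widehat\psi|^2\gamma_i$ for all $\psi$; see \cite{BL}. It is translation bounded, that is, it gives uniformly bounded mass to unit cubes. Put $\gamma=\sum_i\gamma_i$. This one measure controls all spectral measures.

\begin{lemma}\label{lem:approx}
Let $Y_1\subseteq Y_2\subseteq\cdots$ be bounded Borel sets whose union contains $\gamma$-almost every $\omega\neq0$. For $f\in L^2_0$ and $\epsilon>0$ there are a Borel set $Y$ and an integer $l$ such that
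\[
\sigma_f(\R^d\setminus Y)\leq\epsilon,\qquad
\sigma_f|_Y\leq l\sum_{j=0}^lA^{-j}_*(\gamma|_{Y_l}).
\]
\end{lemma}

\begin{proof}
For fixed $n$, the closed span of the functions $F_i\psi\circ\zeta^{-n}$ contains every $L^2$ function of the type and position of the tile of $\zeta^{-n}X$ at the origin. Since tile boundaries are null, the image of that tile under $\zeta^n$ covers any given ball with probability tending to $1$. Hence these functions, for all $n\geq0$ together, span a dense subspace of $L^2$.

It follows that $\sigma_f$ is absolutely continuous with respect to a finite measure $\nu=\sum_{j,l}c_{jl}A^{-j}_*(\gamma|_{Y_l})$ with $c_{jl}>0$. As $l\to\infty$, the density of $l\sum_{j\leq l}A^{-j}_*(\gamma|_{Y_l})$ with respect to $\nu$ increases to $+\infty$ almost everywhere. Take $l$ large, and let $Y$ be the set where this density exceeds that of $\sigma_f$.
\end{proof}

The \textbf{structure factors} of the patches $\zeta^n(T_j)$ form the matrix
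\[
\Pi_n(\omega)_{ji}=\sum_{x\in\D^n_{ij}}e[\omega\cdot x].
\]
By \eqref{eq:digits}, $\Pi_{n+l}(\omega)=\Pi_l(A^n\omega)\Pi_n(\omega)$. We measure its size by
\[
p_n(\omega)=\max_j\frac{\sum_i|\Pi_n(\omega)_{ji}|\vol(T_i)}{\theta^n\vol(T_j)}.
\]
This is an operator norm of $\theta^{-n}\Pi_n(\omega)$, and $\sum_i\#\D^n_{ij}\vol(T_i)=\theta^n\vol(T_j)$. Therefore
\begin{equation}\label{eq:submult}
p_n(\omega)\leq1,\qquad p_{n+l}(\omega)\leq p_n(\omega)\,p_l(A^n\omega).
\end{equation}
The next inequality is a form of the renormalization relation in \cite{BGM}.

\begin{lemma}\label{lem:renorm}
For all $n\geq0$ we have $\gamma\leq C\,p_n^2\cdot A^{-n}_*\gamma$.
\end{lemma}

\begin{proof}
We have $F_i\psi\circ\zeta^n=\sum_jF_j\psi_j$, where $\psi_j(y)=\sum_{x\in\D^n_{ij}}\psi(L^ny-x)$. Moreover $\widehat\psi_j(A^n\omega)=\theta^{-n}\Pi_n(\omega)_{ji}\widehat\psi(\omega)$. The spectral measure of a sum of $m$ functions is at most $m$ times the sum of their spectral measures, so
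\[
|\widehat\psi|^2\gamma_i=A^{-n}_*\sigma_{F_i\psi\circ\zeta^n}
\leq m|\widehat\psi|^2\sum_j\theta^{-2n}|(\Pi_n)_{ji}|^2\,A^{-n}_*\gamma_j.
\]
We can choose $\psi$ so that $\widehat\psi$ has no zero in a given ball. Divide by $|\widehat\psi|^2$ and sum over $i$.
\end{proof}

\section{Preliminary results}

From now on $\zeta$ is strongly totally non-Pisot.

\subsection{Bounds for the structure factors}
The copies of $T_1$ are relatively dense in every tiling. By primitivity there are a basis $\mathcal V$ of $\R^d$ and an integer $n_0\geq1$ such that
\begin{equation}\label{eq:return}
\mathcal V\subseteq\D^n_{1j}-\D^n_{1j}\qquad\text{for all $j$ and all $n\geq n_0$.}
\end{equation}
Put $\Delta(\omega)=\max_{v\in\mathcal V}\|\omega\cdot v\|_{\R/\Z}$. The following pointwise bound comes from \cite{BS14,MM}.

\begin{lemma}\label{lem:product}
We have $p_n(\omega)\leq C\exp\big(-c\sum_{j=0}^{n-1}\Delta(A^j\omega)^2\big)$.
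\end{lemma}

\begin{proof}
Since $|1+e[x]|\leq2-\|x\|_{\R/\Z}^2$, the inclusion \eqref{eq:return} gives $|\Pi_{n_0}(\omega)_{j1}|\leq\#\D^{n_0}_{1j}-\Delta(\omega)^2$ for every $j$. Hence $p_{n_0}\leq\exp(-c\Delta^2)$. By \eqref{eq:submult}, $p_n(\omega)$ is at most the product of the $p_{n_0}(A^j\omega)$ over the integers $0\leq j\leq n-n_0$ in any one class modulo $n_0$. Take the geometric mean over the classes.
\end{proof}

We also need a bound on average. Let $\Q_0$ be the partition of $\R^d$ into the cubes $z+[0,1)^d$, $z\in\Z^d$, and let $\Q_n=A^{-n}\Q_0$. For $Y\subseteq\R^d$ define
\[
Z_n(Y)=\sup_{Q_0\in\Q_0}\ \sum_{Q\in\Q_n}\ \sup_{Q_0\cap Q\cap Y}p_n^2,
\]
where a supremum over the empty set is $0$.

\begin{lemma}\label{lem:Z}
For all $n,l\geq0$, all Borel sets $Y,Y'$ and all $Q_0\in\Q_0$:
\begin{itemize}
\item[(a)] $Z_{n+l}(Y\cap A^{-n}Y')\leq Z_n(Y)Z_l(Y')$;
\item[(b)] $\gamma(Q_0\cap Y\cap A^{-n}Y')\leq CZ_n(Y)\sup_{Q\in\Q_0}\gamma(Q\cap Y')$, and in particular $\gamma(Q_0\cap Y)\leq CZ_n(Y)$;
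\item[(c)] $Z_n(\R^d)\leq C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Q'\in\Q_{n+l}$. By \eqref{eq:submult}, the supremum of $p_{n+l}^2$ on $Q_0\cap Q'\cap Y\cap A^{-n}Y'$ is at most
\[
\sum_{Q\in\Q_n}\Big(\sup_{Q_0\cap Q\cap Y}p_n^2\Big)\Big(\sup_{A^nQ\cap A^nQ'\cap Y'}p_l^2\Big).
\]
Here $A^nQ\in\Q_0$ and $A^nQ'\in\Q_l$. Sum over $Q'$ first.

(b) Apply Lemma \ref{lem:renorm} on each cell of $\Q_n$, and recall that $\gamma$ is translation bounded.

(c) The set $\D^n_{ij}$ is $c$-separated and has at most $C\theta^n$ points. Majorizing the indicator function of a ball by a Gaussian and expanding the square, we obtain
\begin{equation}\label{eq:sieve}
\int_B|\Pi_n(\omega)_{ji}|^2\,d\omega\leq C\theta^n
\end{equation}
for all balls $B$ of a fixed radius.

The frequencies of the trigonometric polynomial $P(\xi)=\theta^{-n}\Pi_n(A^{-n}\xi)_{ji}$ lie in a ball independent of $n$. Thus $P$ equals its convolution with a fixed Schwartz function. By the Cauchy--Schwarz inequality, for every $Q\in\Q_0$,
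\[
\sup_Q|P|^2\leq C\int_{\R^d}\int_Q|P(\xi+y)|^2\,d\xi\,\frac{dy}{(1+|y|)^{d+1}}.
\]
The cubes $Q$ that meet $A^nQ_0$ lie in $A^nB$, for a ball $B$ whose radius is independent of $n$ and $Q_0$. By \eqref{eq:sieve},
\[
\int_{A^nB+y}|P|^2=\theta^{-n}\int_{B+A^{-n}y}|(\Pi_n)_{ji}|^2\leq C
\]
for all $y$. Summing over these cubes, and over $i$ and $j$, proves (c).
\end{proof}

\subsection{Arithmetic of the expansion}
The bounds of \cite{BS14,MM} rest on the fact that $\Delta(A^j\omega)$ is large for at least $c\log n$ indices $j<n$. We need this with $c$ arbitrarily large. The idea of applying the Subspace Theorem to sparse expansions is borrowed from the work of Corvaja and Zannier on lacunary series \cite{CZ}. We write $H(x)$ for the largest modulus of a conjugate of the algebraic integer $x$.

\begin{theorem}[J.-H. Evertse, \cite{Ev}, Theorem 2]\label{thm:evertse}
Let $\K$ be a number field, with absolute values $\|\cdot\|_v$ normalized as in the product formula. Let $S$ be a finite set of places containing the archimedean ones, and let $v_0\in S$, $l\geq1$ and $\epsilon>0$. There is $c>0$, depending on these data, such that
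\[
\|x_1+\dots+x_l\|_{v_0}\prod_{i=1}^l\prod_{v\in S}\|x_i\|_v\geq c\,\max_i\|x_i\|_{v_0}\,\big(\max_iH(x_i)\big)^{-\epsilon}
\]
for all algebraic integers $x_1,\dots,x_l\in\K$ with no vanishing nonempty subsum.
\end{theorem}

Suppose that $\K\subset\C$ has degree $D$ and that $\beta\in\K$ is an algebraic integer with $|\beta|>1$. Let $S$ consist of the archimedean places and the primes dividing $\beta$, and let $v_0$ be given by the inclusion in $\C$. A nonzero algebraic integer $y\in\K$ satisfies $|y|\geq H(y)^{-D}$ and $\prod_{v\in S}\|y\beta^r\|_v\leq H(y)^D$. Hence, for algebraic integers $y_i$ and exponents $0\leq r_i\leq N$, a sum with no vanishing subsum obeys
\begin{equation}\label{eq:evertse}
\Big|\sum_{i=1}^ly_i\beta^{r_i}\Big|\geq c_{l,\epsilon}\,|\beta|^{\max_ir_i-\epsilon N}\prod_{i=1}^lH(y_i)^{-3D}.
\end{equation}

\begin{prop}\label{prop:arith}
There is $\delta>0$ such that
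\[
\frac{\#\{0\leq j<n : \Delta(A^j\omega)>2\delta\}}{\log n}\longrightarrow\infty\qquad(n\to\infty),
\]
uniformly for $\omega$ in any compact set $\Omega\subset\R^d\setminus\{0\}$.
\end{prop}

\begin{proof}
Choose a monic integer polynomial with nonzero constant term that annihilates $L$. Let $t$ be its degree, $M$ its companion matrix and $\K\subset\C$ its splitting field. For each root $\lambda$, let $\pi_\lambda$ be the spectral projection of $M$ onto the generalized eigenspace of $\lambda$. The entries of these projections lie in $\K$, and the Galois group permutes the projections as it permutes the roots. For $v\in\mathcal V$ put
\[
\iota_v\omega=(\omega\cdot v,\ \omega\cdot Lv,\ \dots,\ \omega\cdot L^{t-1}v).
\]
Then $\iota_vA=M\iota_v$, so $\pi_\lambda\iota_v=0$ unless $\lambda$ is an eigenvalue of $L$.

Let $\omega\in\Omega$. Since $\mathcal V$ is a basis, there are $v\in\mathcal V$ and an eigenvalue $\lambda$ of $L$ with $|\pi_\lambda\iota_v\omega|\geq c_\Omega$. Let $\beta$ be a conjugate of $\lambda$ as in Definition \ref{def:stnp}. Let $K_n\in\Z^t$ be a nearest lattice point to $M^n\iota_v\omega$, and put $b_n=K_{n+1}-MK_n$. Fix $\delta$ with $2\delta(1+\|M\|_\infty)<1$. We record three facts.
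\begin{itemize}
\item[(i)] The integer vectors $b_n$ are bounded, and $b_n=0$ if $\Delta(A^j\omega)\leq2\delta$ for $n\leq j\leq n+t$.
\item[(ii)] The vectors $\pi_\beta K_n$ are bounded, because $\pi_\beta\iota_v=0$.
\item[(iii)] For $n\geq n_\Omega$ we have $\pi_\lambda K_n\neq0$, because $|\lambda|>1$. By Galois conjugation, $\pi_\beta K_n\neq0$ as well.
\end{itemize}

Choose an integer $\Theta_0$, depending only on the substitution, with $\|A\|^{4D}\leq|\beta|^{\Theta_0}$. Put $\Theta=10(\Theta_0+1)$. We claim that the number of $j\in[n,\Theta n)$ with $b_j\neq0$ tends to infinity with $n$, uniformly on $\Omega$. In view of (i), the proposition follows by adding over the intervals $[\Theta^i,\Theta^{i+1})$.

Fix $l$ and suppose that there are at most $l$ such $j$, where $n$ is large in terms of $l$ and $\Omega$. Put $N=\Theta n$ and $\epsilon=1/(100(l+1))$. We have
\begin{equation}\label{eq:sparse}
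\pi_\beta K_N=\pi_\beta M^{N-n}K_n+\sum_{n\leq j<N,\ b_j\neq0}\pi_\beta M^{N-1-j}b_j.
\end{equation}
There is an integer $r_*\in[0.3N,0.7N]$ at distance more than $2\epsilon N$ from all the exponents of $M$ in this sum.

Now $\pi_\beta M^r=\beta^r\sum_{i<t}\binom ri\beta^{-i}(M-\beta)^i\pi_\beta$. After multiplication by a fixed integer, each coordinate of \eqref{eq:sparse} is therefore a sum of at most $l+1$ terms $y\beta^r$, where $y$ is an algebraic integer and $r$ is the corresponding exponent of $M$. The first term has $H(y)\leq C_\Omega N^t\|A\|^n$, and the others have $H(y)\leq CN^t$.

Fix a coordinate and discard the zero terms. Remove minimal vanishing subsums one after another, until what remains has no vanishing subsum. By (ii) and \eqref{eq:evertse}, all remaining exponents are at most $\Theta_0n+2\epsilon N<0.2N$.

In each minimal vanishing subsum, move the term of smallest exponent to the other side and apply \eqref{eq:evertse} to the rest. If the subsum does not contain the first term, its exponents differ by at most $2\epsilon N$. If it does, they differ by at most $\Theta_0n+2\epsilon N$, so they all exceed $0.8N$. In both cases they lie on one side of $r_*$.

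Consequently, in every coordinate, the terms of \eqref{eq:sparse} with exponent at least $r_*$ add up to zero. Their sum is $M^{r_*}\pi_\beta K_{N-r_*}$. As $M$ is invertible, this contradicts (iii).
\end{proof}

\section{Positive dimension for strongly totally non-Pisot substitutions}

Call an integer $j\geq0$ \textbf{active} for $\omega$ if $\Delta(A^j\omega)>\delta$. Let $w_\omega[a,b)$ be the number of active integers in $[a,b)$; all intervals in this section have integer endpoints $0\leq a<b$. By Lemma \ref{lem:product} there is $c_0>0$ such that
\begin{equation}\label{eq:weight}
p_n(\omega)^2\leq C\exp\big(-c_0\,w_\omega[0,n)\big).
\end{equation}
Put $h(l)=1+10c_0^{-1}\log l$.

\begin{definition}
The interval $[a,b)$ is \textbf{heavy} for $\omega$ if $w_\omega[a,b)\geq h(b-a)$. It is a \textbf{trap} for $\omega$ if it is heavy and no interval $[a',b)$ with $a<a'<b$ is heavy.
\end{definition}

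A trap has enough active integers to make the structure factor small, yet so few that the frequency has almost no freedom at the corresponding scales. This gives our key estimate, which does not depend on where the traps are placed.

\begin{lemma}\label{lem:trap}
There is $C_1>0$ such that for every compact set $\Omega$ and all disjoint intervals $I_1,\dots,I_j$, of lengths $l_1,\dots,l_j$,
\[
\gamma\{\omega\in\Omega : I_1,\dots,I_j\text{ are traps for }\omega\}\leq C_\Omega\prod_{i=1}^j\big(C_1l_i^{-10}\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal T_l$ be the set of $\omega$ for which $[0,l)$ is a trap. By Proposition \ref{prop:arith} there is $l_0$ such that, for $n\geq l_0$ and $1\leq|\xi|\leq\|A\|$, at least $2h(n)$ indices $i<n$ satisfy $\Delta(A^i\xi)>2\delta$.

Let $\omega,\omega'\in\mathcal T_l$ with $0<|\omega-\omega'|<1$. Let $a\geq1$ be the first integer for which $\xi=A^a(\omega-\omega')$ has norm at least $1$, so that $|\xi|\leq\|A\|$. If $\Delta(A^i\xi)>2\delta$, then $a+i$ is active for $\omega$ or for $\omega'$. If we had $a\leq l-l_0$, we would get
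\[
w_\omega[a,l)+w_{\omega'}[a,l)\geq2h(l-a),
\]
and $[a,l)$ would be heavy for one of the two frequencies. This is excluded. Thus $a>l-l_0$, and $|A^l(\omega-\omega')|\leq\|A\|^{l_0}$.

A unit cube is a union of boundedly many sets of diameter less than $1$. Hence the part of $\mathcal T_l$ in any unit cube meets at most $C$ cells of $\Q_l$. By \eqref{eq:weight}, $p_l^2\leq Cl^{-10}$ on $\mathcal T_l$. Therefore
\[
Z_l(\mathcal T_l)\leq Cl^{-10}.
\]
Finally, $[a,a+l)$ is a trap for $\omega$ exactly when $A^a\omega\in\mathcal T_l$. Apply Lemma \ref{lem:Z}(a) along the intervals $I_i$ and the gaps that precede them. There are at most $j$ gaps, and each contributes a bounded factor by Lemma \ref{lem:Z}(c). Conclude with Lemma \ref{lem:Z}(b), covering $\Omega$ by finitely many unit cubes.
\end{proof}

\begin{prop}\label{prop:active}
\textup{(a)} For every compact $\Omega\subset\R^d\setminus\{0\}$ and all $1\leq l\leq b$,
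\[
\gamma\{\omega\in\Omega : w_\omega[b-l,b)=0\}\leq C_\Omega\,l^{-9}.
\]
\textup{(b)} There is $c_1>0$ such that, for $\gamma$-almost every $\omega\neq0$, we have $w_\omega[0,N)\geq c_1N$ for all large $N$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:arith} there is $b_\Omega\geq1$ such that $[0,b)$ is heavy for all $\omega\in\Omega$ and $b\geq b_\Omega$. For such $\omega$ and $b$, the shortest heavy interval with right endpoint $b$ is a trap.

(a) We may assume $b\geq b_\Omega$, since otherwise $l$ is bounded. If $w_\omega[b-l,b)=0$, the trap ending at $b$ has length greater than $l$, because $h\geq1$. Sum the bound of Lemma \ref{lem:trap} over the possible lengths.

(b) Let $\omega\in\Omega$. Take the trap ending at $N$, then the trap ending at its left endpoint, and so on. This partitions $[0,N)$ into traps and an initial interval of length less than $b_\Omega$.

Fix a power of two $l_*\geq\max(8,3C_1)$. Let $l\in[l_*,N]$ be a power of two and put $j=\lceil N/l^2\rceil$. By Lemma \ref{lem:trap}, the set of $\omega\in\Omega$ having $j$ disjoint traps in $[0,N)$ with lengths in $[l,2l)$ has measure at most
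\[
C_\Omega\binom Nj\,l^j\,(C_1l^{-10})^j\leq C_\Omega(3C_1l^{-7})^j\leq C_\Omega\,l^{-6j}.
\]
For large $N$ this is at most $C_\Omega N^{-2}$, as one sees by separating the cases $l\geq N^{1/3}$ and $l<N^{1/3}$. There are $O(\log N)$ values of $l$, so the Borel--Cantelli lemma applies.

Thus, for almost every $\omega\in\Omega$ and all large $N$, our partition has fewer than $N/l^2$ traps with length in $[l,2l)$, for each such $l$. The traps of length at least $l_*$ then have total length at most $\sum_l2N/l\leq N/2$. So there are at least $(N/2-b_\Omega)/l_*$ shorter traps, and each contains an active integer. The constant $c_1=1/(3l_*)$ works for every $\Omega$.
\end{proof}

\begin{theorem}\label{thm:dimension}
Let $\zeta$ be strongly totally non-Pisot. There is $\alpha>0$, depending only on $\zeta$, such that the following holds for every $f\in L^2_0$.
\begin{itemize}
\item[(a)] The measure $\sigma_f$ vanishes on all Borel sets of Hausdorff dimension less than $\alpha$.
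\item[(b)] For every $\epsilon>0$ there are $f_1\in L^2_0$ with $\|f-f_1\|_2\leq\epsilon$ and a constant $C_{f,\epsilon}$ such that
\[
\sigma_{f_1}(B(\omega,r))\leq C_{f,\epsilon}\,r^\alpha,\qquad
\frac1{R^d}\int_{C_R}|\langle f_1\circ\phi_s,g\rangle|^2\,ds\leq C_{f,\epsilon}\|g\|_2^2R^{-\alpha}
\]
for all $\omega\in\R^d$, $r,R>0$ and $g\in L^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose $w_\omega[0,N)\geq c_1N$, and let $r=c\|A\|^{-N}$ with $c$ small. If $|\omega'-\omega|\leq r$, then $\Delta(A^j\omega')>\delta/2$ for every $j<N$ that is active for $\omega$. Lemmas \ref{lem:product} and \ref{lem:renorm} give $\gamma(B(\omega,r))\leq Ce^{-cN}$. By Proposition \ref{prop:active}(b), there is therefore $\alpha>0$ such that the sets
\[
Y_l=\{\omega : |\omega|\leq l,\ \gamma(B(\omega,r))\leq lr^\alpha\text{ for all }r\leq1\}
\]
exhaust $\gamma$-almost all of $\R^d\setminus\{0\}$. Each measure $A^{-j}_*(\gamma|_{Y_l})$ gives mass $O(r^\alpha)$ to all balls of radius $r$. By Lemma \ref{lem:approx}, so does $\sigma_f|_Y$ for some $Y$ with $\sigma_f(\R^d\setminus Y)\leq\epsilon^2$. This proves (a), by the mass distribution principle. It also proves the first bound in (b), with $f_1$ the spectral projection of $f$ onto $Y$.

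The second bound is the standard consequence \cite{St,La}. Write $\langle f_1\circ\phi_s,g\rangle=\int e[-\omega\cdot s]G(\omega)\,d\sigma_{f_1}$ with $\|G\|_{L^2(\sigma_{f_1})}\leq\|g\|_2$, and majorize the indicator of $C_R$ by $Ce^{-\pi|s|^2/R^2}$. The Ces\`aro mean is then at most
\[
C\iint e^{-\pi R^2|\omega-\omega'|^2}|G(\omega)|^2\,d\sigma_{f_1}(\omega')\,d\sigma_{f_1}(\omega)\leq C_{f,\epsilon}\|g\|_2^2R^{-\alpha}.\qedhere
\]
\end{proof}

\section{Uniform bounds: non-concentration at every scale}

Positive dimension says that a measure is spread out at a positive proportion of scales. For \eqref{eq:intro} we need this at every scale and in every ergodic direction. Let $P_E$ be the orthogonal projection onto a subspace $E$. For a finite measure $\sigma$ on $\R^d$ define
\[
\con_\sigma(E,\rho)=\sup_{n\geq0}\ \sum_{Q\in\Q_0}\ \sup_{z\in Q}\ (A^n_*\sigma)\{\xi\in Q : |P_E(\xi-z)|\leq\rho\}.
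\]
This quantity is monotone and subadditive in $\sigma$, and at most $\sigma(\R^d)$. It also satisfies
\begin{equation}\label{eq:tilt}
\con_\sigma(E',\rho)\leq\con_\sigma\big(E,\ \rho+\sqrt d\,\|P_E-P_{E'}\|\big).
\end{equation}

\subsection{Concentration near points}

\begin{lemma}\label{lem:points}
Let $\Omega\subset\R^d\setminus\{0\}$ be compact and let $l\geq1$ be an integer. Let $Y$ be a Borel set whose intersection with each cube of $\Q_0$ lies in a ball of radius $\|A\|^{-l^2}$. Then $\gamma(\Omega\cap A^{-n}Y)\leq C_\Omega\,l^{-8}$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Cut $[n,n+l^2)$ into $l$ intervals of length $l$. By Proposition \ref{prop:active}(a), the frequencies in $\Omega$ for which one of these intervals has no active integer form a set of measure at most $C_\Omega l^{-8}$. For every other $\omega\in\Omega\cap A^{-n}Y$, the point $A^n\omega$ belongs to $Y'=\{\xi\in Y : w_\xi[0,l^2)\geq l\}$. The part of $Y'$ in a cube of $\Q_0$ meets boundedly many cells of $\Q_{l^2}$, so \eqref{eq:weight} gives $Z_{l^2}(Y')\leq Ce^{-c_0l}$. By Lemma \ref{lem:Z}, $\gamma(\Omega\cap A^{-n}Y')\leq C_\Omega e^{-c_0l}$.
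\end{proof}

\subsection{Concentration near subspaces}
We next show that, in an ergodic direction, almost all the mass of a thin slab lies near a single point. Put
\[
W_\rho=\{\xi : |\xi|\leq\sqrt d,\ |P_E\xi|\leq\rho\}.
\]

\begin{lemma}\label{lem:slab}
Let $E$ be ergodic and let $\eta,r>0$. There is $\rho>0$ such that, for every $z\in\R^d$, some open ball $B$ of radius $r$ satisfies $\gamma\big((z+W_\rho)\setminus B\big)\leq\eta$.
\end{lemma}

\begin{proof}
For almost every $X$ the origin lies in the interior of a tile, which we write as $T_i+x(X)$. The cocycle $x(\phi_sX)+s-x(X)$ takes values in the countable group $G$ generated by all the sets $\D^n_{ij}$. For almost every $X$ it vanishes when $s$ is small. Each character $\chi$ of the discrete group $G$ therefore defines a strongly continuous unitary representation of $\R^d$ on $L^2$:
\[
U^\chi_su(X)=\chi\big(x(\phi_sX)+s-x(X)\big)\,u(\phi_sX).
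\]

If $u$ and $u'$ are fixed by $U^\chi_s$ for all $s\in E$, then $u\overline{u'}$ is invariant under $E$, hence constant. So the space of such vectors has dimension at most one. This space is the range of the spectral projection of $U^\chi$ onto $E^\perp$, and it is invariant under $U^\chi$. Hence there is a point $\xi_\chi$ such that all spectral measures of $U^\chi$ vanish on $E^\perp\setminus\{\xi_\chi\}$.

Let $\chi_z(y)=e[z\cdot y]$, and let $f=F_i\psi$ with $\psi$ supported in the interior of $T_i$. Then $e[z\cdot x(X)]f(X)=F_i\psi_z(X)$, where $\psi_z(y)=e[-z\cdot y]\psi(y)$. It follows that
\begin{equation}\label{eq:twist}
\langle U^{\chi_z}_sf,f\rangle=e[z\cdot s]\,\langle F_i\psi_z\circ\phi_s,F_i\psi_z\rangle
=\int e[-\xi\cdot s]\,|\widehat\psi(\xi)|^2\,d\gamma_i(z+\xi).
\end{equation}

Suppose that the lemma fails for points $z_n$ and numbers $\rho_n\to0$. Passing to a subsequence, we may assume that $\chi_{z_n}$ converges pointwise on $G$ to a character $\chi$, and that each $\gamma_i(z_n+\cdot)$ converges vaguely to a measure $\gamma_i'$. By \eqref{eq:twist}, dominated convergence and L\'evy's continuity theorem, $|\widehat\psi|^2\gamma_i'$ is the spectral measure of $f$ for $U^\chi$. Varying $\psi$, we see that $\gamma'=\sum_i\gamma_i'$ vanishes on $E^\perp\setminus\{\xi_\chi\}$.

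On the other hand, for every $\rho>0$ the set $W_\rho\setminus B(\xi_\chi,r)$ is compact, and its translate by $z_n$ has $\gamma$-measure greater than $\eta$ for large $n$. So its $\gamma'$-measure is at least $\eta$. Letting $\rho\to0$ gives a contradiction.
\end{proof}

\begin{theorem}\label{thm:spread}
Let $\zeta$ be strongly totally non-Pisot. For every $f\in L^2_0$ and every ergodic subspace $E$, we have $\con_{\sigma_f}(E,\rho)\to0$ as $\rho\to0$. The convergence is uniform over the subspaces of dimension $k+1$.
\end{theorem}

\begin{proof}
First let $\sigma=\gamma|_\Omega$, with $\Omega\subset\R^d\setminus\{0\}$ compact. Given $l$ and $\eta$, take $\rho$ from Lemma \ref{lem:slab} with $r=\|A\|^{-l^2}$. For any points $z_Q\in Q$, we can split $\bigcup_{Q\in\Q_0}Q\cap(z_Q+W_\rho)$ into a set $Y$ as in Lemma \ref{lem:points} and a set $Y'$ with $\gamma(Q\cap Y')\leq\eta$ for all $Q\in\Q_0$. By Lemma \ref{lem:Z}(b) and (c), $\gamma(\Omega\cap A^{-n}Y')\leq C_\Omega\eta$ for all $n$. Therefore
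\[
\con_\sigma(E,\rho)\leq C_\Omega(l^{-8}+\eta),
\]
which shows that $\con_\sigma(E,\rho)\to0$. In particular $\sigma$ vanishes on every coset of $E^\perp$, for every ergodic $E$.

Next consider $A^{-j}_*\sigma$. The terms $n\geq j$ in the definition of $\con$ have just been estimated. For each of the finitely many $n<j$, the measure $A^{n-j}_*\sigma$ vanishes on the cosets of $E^\perp$, because $A^{j-n}E^\perp=(L^{n-j}E)^\perp$ and $L^{n-j}E$ is ergodic. So its projection to $E$ has no atoms, and the corresponding term tends to $0$ by dominated convergence in $Q$.

Lemma \ref{lem:approx}, with $Y_l=\{1/l\leq|\omega|\leq l\}$, now gives the result for $\sigma_f$. All subspaces of dimension $k+1$ are ergodic, so uniformity follows from \eqref{eq:tilt} and compactness of the Grassmannian.
\end{proof}

\begin{corollary}\label{cor:plane}
Suppose that $d=2$ and that $L$ has an eigenvalue whose argument is an irrational multiple of $\pi$. Then $k=0$.
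\end{corollary}

\begin{proof}
Functions in $L^2_0$ invariant under different lines have mutually singular spectral measures, so they are orthogonal. By separability some line $E$ is ergodic. Suppose that a unit vector $f\in L^2_0$ is invariant under a line $E_0$. Then $A^n_*\sigma_f$ is carried by $(L^{-n}E_0)^\perp$, so $\con_{\sigma_f}(L^{-n}E_0,0)=1$. The lines $L^{-n}E_0$ accumulate at $E$. By \eqref{eq:tilt}, $\con_{\sigma_f}(E,\rho)=1$ for all $\rho>0$, contrary to Theorem \ref{thm:spread}.
\end{proof}

\section{Non-mixing times}

\subsection{Upper bounds}
Non-concentration of a measure is known to limit the set where its Fourier transform is large; see the flattening theorems of Rossi and Shmerkin \cite{RS} and of Khalil \cite{Kh}. Those results give exceptional sets of size $R^\tau$ with $\tau$ small. To reach powers of $\log R$ we use a direct argument. Its first step shows that averages of $f$ over small clusters of translations in general position cannot all agree, unless they are small.

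\begin{lemma}\label{lem:branch}
Let $f\in L^2_0$ with $\|f\|_2=1$, and let $\epsilon,\eta\in(0,1)$. There is $\rho>0$ with the following property. Let $n\geq0$, and let $t_0,\dots,t_{k+1}\in\R^d$ satisfy $|t_i-t_0|\leq\sqrt d$. Assume that each $t_i$ with $i\geq1$ is at distance at least $\eta$ from the affine span of $t_0,\dots,t_{i-1}$. Let $u_i$ be a convex combination of functions $f\circ\phi_s$ with $|L^{-n}s-t_i|\leq\rho$. If $\|u_0\|_2\geq\epsilon$, then
\[
\max_i\|u_i-u_0\|_2>\rho.
\]
\end{lemma}

\begin{proof}
Let $\sigma=A^n_*\sigma_f$, a probability measure. Since $\omega\cdot s=A^n\omega\cdot L^{-n}s$, we may identify $u_i$ with the element $e[-t_i\cdot\xi]\,h_i(\xi)$ of $L^2(\sigma)$, where $|h_i|\leq1$ and $h_i$ is $2\pi\rho$-Lipschitz. Suppose that $\|u_i-u_0\|_2\leq\rho$ for all $i$, with $\rho\leq\epsilon^2/(4d)$. Put
\[
Y=\{\xi : |u_0(\xi)|\geq\epsilon/2\text{ and }|u_i(\xi)-u_0(\xi)|\leq\sqrt\rho\text{ for all }i\}.
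\]
By Chebyshev's inequality, $\sigma(Y)\geq3\epsilon^2/4-d\rho\geq\epsilon^2/2$.

For $\xi\in Y$ we have $|h_i(\xi)-e[(t_i-t_0)\cdot\xi]h_0(\xi)|\leq\sqrt\rho$. Compare this at two points $\xi,\xi'\in Y$ with $|\xi-\xi'|\leq1/(2\sqrt d)$. We get
\[
\frac\epsilon2\,\big|e[(t_i-t_0)\cdot(\xi-\xi')]-1\big|\leq2\sqrt\rho+2\pi\rho\leq9\sqrt\rho.
\]
The number $(t_i-t_0)\cdot(\xi-\xi')$ has modulus at most $1/2$, so its modulus is in fact at most $5\sqrt\rho/\epsilon$. Let $E$ be the span of the vectors $t_i-t_0$, which has dimension $k+1$. By the assumption on the $t_i$,
\[
|P_E(\xi-\xi')|\leq C_\eta\sqrt\rho/\epsilon.
\]
Cutting each unit cube into $(2d)^d$ equal cubes, we conclude that
\[
\epsilon^2/2\leq\sigma(Y)\leq(2d)^d\,\con_{\sigma_f}\big(E,\ C_\eta\sqrt\rho/\epsilon\big).
\]
By Theorem \ref{thm:spread} this is impossible if $\rho$ is small in terms of $f$, $\epsilon$ and $\eta$.
\end{proof}

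\begin{theorem}\label{thm:main}
Let $\zeta$ be strongly totally non-Pisot, let $f\in L^2_0$ and let $\epsilon>0$. The following bounds hold for all $R\geq2$ and all $g\in L^2$ with $\|g\|_2\leq1$.
\begin{itemize}
\item[(a)] If every line is ergodic, in particular if $d=1$, there is $K=K(f,\epsilon)$ such that
\[
\vol\big(S_\epsilon(f,g)\cap C_R\big)\leq C_{f,\epsilon}(\log R)^K.
\]
\item[(b)] In general, for every $\tau>0$,
\[
\vol\big(S_\epsilon(f,g)\cap C_R\big)\leq C_{f,\epsilon,\tau}\,R^{d-\kappa+\tau},\qquad
\kappa=\frac{\log|\lambda_{k+1}\cdots\lambda_d|}{\log|\lambda_1|}>0.
\]
If $L$ is a similarity, then $d-\kappa=k$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\|f\|_2=1$ and $\epsilon<1$. After halving $\epsilon$ and multiplying $g$ by the fourth roots of unity, it suffices to treat
\[
S=\{s : \operatorname{Re}\langle f\circ\phi_s,g\rangle\geq\epsilon\}.
\]
Every convex combination of functions $f\circ\phi_s$ with $s\in S$ has norm at least $\epsilon$.

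\smallskip
\textbf{Step 1: a covering.} We choose integers $q,\Gamma\geq1$ and $\eta\in(0,1)$ such that the part of a unit cube within distance $2\eta$ of any affine subspace of dimension $k$ is covered by $\Gamma$ translates of $L^{-q}[0,1)^d$.

If $k=0$, take $q=\Gamma=1$ and $\eta$ small. If $k\geq1$, let $q$ be large and $\eta=\|L^q\|^{-1}$. Then $L^q$ maps the set to be covered into the $2$-neighborhood of a $k$-dimensional ellipsoid. Its semi-axes are bounded below, and their product is at most $C\|\wedge^kL^q\|$. So we can take $\Gamma\leq C\|\wedge^kL^q\|$. For any given $\tau'>0$, we fix $q$ so large that $\Gamma^{1/q}\leq e^{\tau'}|\lambda_1\cdots\lambda_k|$.

\smallskip
\textbf{Step 2: a rank.} Take $\rho$ from Lemma \ref{lem:branch} and put $\rho'=\rho^2/(k+2)^2$. For nonempty $S'\subseteq S$, let $N(S')$ be the infimum of $\|u\|_2^2$ over the convex combinations $u$ of the functions $f\circ\phi_s$, $s\in S'$. Define
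\[
\rk(S')=\big\lfloor(1-N(S'))/\rho'\big\rfloor,\qquad\rk(\emptyset)=-1.
\]
The rank is monotone under inclusion, nonnegative on nonempty sets, and at most $K=\lfloor1/\rho'\rfloor$.

Let $n$ and $t_0,\dots,t_{k+1}$ be as in Lemma \ref{lem:branch}. Suppose that $S'$ contains nonempty sets $S_i$ such that $|L^{-n}s-t_i|\leq\rho$ on $S_i$. For convex combinations $u_i$ taken over $S_i$, the lemma gives
\[
\Big\|\frac1{k+2}\sum_iu_i\Big\|_2^2
=\frac{\sum_i\|u_i\|_2^2}{k+2}-\frac{\sum_{i<j}\|u_i-u_j\|_2^2}{(k+2)^2}
\leq\max_i\|u_i\|_2^2-\rho'.
\]
Hence
\begin{equation}\label{eq:rank}
\rk(S')\geq1+\min_i\rk(S_i).
\end{equation}

\smallskip
\textbf{Step 3: a recursion.} Let $V_r(n)$ be the supremum of the volumes of the Borel sets $S'\subseteq S$ of rank at most $r$ that lie in a translate of $L^{qn}[0,1)^d$. Then $V_{-1}(n)=0$ and $V_r(0)\leq1$.

Let $r\geq0$ and $n\geq1$, and take such a set $S'\subseteq L^{qn}Q$, with $Q$ a unit cube. Cut $Q$ into $J$ equal cubes of diameter at most $\min(\rho,\eta)$, where $J$ is independent of $n$. This cuts $S'$ into $J$ pieces. The pieces of rank less than $r$ have total volume at most $JV_{r-1}(n)$.

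Among the centers of the small cubes whose pieces have rank $r$, choose points $t_0,t_1,\dots$ for as long as possible, each at distance at least $\eta$ from the affine span of the previous ones. By \eqref{eq:rank} we never reach $t_{k+1}$. So all these small cubes lie within $2\eta$ of an affine subspace of dimension $k$. By Step 1, the pieces of rank $r$ are covered by $\Gamma$ translates of $L^{q(n-1)}[0,1)^d$. Therefore
\[
V_r(n)\leq\Gamma\,V_r(n-1)+J\,V_{r-1}(n).
\]
Dividing by $\Gamma^n$ and using induction on $r$, we get $V_r(n)\leq\Gamma^n(J(n+1))^r$. In particular, for all $y\in\R^d$,
\begin{equation}\label{eq:count}
\vol\big(S\cap(y+L^{qn}[0,1)^d)\big)\leq\Gamma^n\big(J(n+1)\big)^K.
\end{equation}
None of the constants depends on $g$.

\smallskip
\textbf{Step 4: conclusion.} If $k=0$, then $\Gamma=1$, and $C_R$ lies in a translate of $L^n[0,1)^d$ with $n=O(\log R)$. This proves (a). It also proves (b) for $k=0$, because $\kappa\leq d$.

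If $k\geq1$, let $n$ be the largest integer with $\|L^{qn}\|\leq R$, so that $qn\sim\log R/\log|\lambda_1|$. The cube $C_R$ is covered by $CR^d\theta^{-qn}$ translates of $L^{qn}[0,1)^d$. By \eqref{eq:count},
\[
\vol(S\cap C_R)\leq CR^d\Big(\frac{e^{\tau'}}{|\lambda_{k+1}\cdots\lambda_d|}\Big)^{qn}\big(J(n+1)\big)^K.
\]
This proves (b) once $\tau'$ is small.
\end{proof}

\subsection{Lower bounds}
Part (a) of the next proposition iterates the argument by which \cite{DK,So97} exclude strong mixing.

\begin{prop}\label{prop:lower}
\textup{(a)} For every $K\geq1$ there are a Borel set $Y\subset\X$ and $\epsilon>0$ such that $f=\mathbf 1_Y-\mu(Y)$ satisfies $\vol(S_\epsilon(f,f)\cap C_R)\geq\epsilon(\log R)^K$ for all large $R$.

\textup{(b)} There are $f\in L^2_0$ and $\epsilon>0$ such that $\vol(S_\epsilon(f,f)\cap C_R)\geq\epsilon R^k$ for all large $R$.
\end{prop}

\begin{proof}
Correlations are uniformly continuous functions of $s$. Part (b) follows by taking a nonzero $f\in L^2_0$ invariant under a subspace of dimension $k$.

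For (a), let $K$ be an integer. Fix $q\geq n_0$ with $\|L^{-q}\|\leq1/3$. By \eqref{eq:return} there are $x$ and $v\neq0$ with $x,x+v\in\D^q_{11}$. By the Perron--Frobenius theorem, $\#\D^{qi}_{11}\geq c\theta^{qi}$ for all $i\geq0$. For a set $I\subseteq\{0,\dots,n-1\}$ with $K$ elements, put $s_I=\sum_{i\in I}L^{qi}v$.

Use \eqref{eq:digits} to build elements $y\in\D^{qn}_{11}$ from $n$ steps of the substitution $\zeta^q$. At the steps $i\in I$ take the digit $x$. On each of the $K+1$ remaining runs of steps, of length $l\geq0$ say, take any element of $\D^{ql}_{11}$. This gives at least $c_K\theta^{qn}$ elements, where $c_K=c^{K+1}\theta^{-qK}$. Replacing $x$ by $x+v$ at the steps in $I$ shows that $y+s_I\in\D^{qn}_{11}$ for each of them.

Let $B$ be a small ball in the interior of $T_1$, and let $Y$ be the set of tilings containing $T_1-z$ for some $z\in B$. Suppose that $X$ contains $T_1-z$ with $z\in L^{-qn}(B+y)$, for one of our elements $y$. Then $\zeta^{qn}X\in Y\cap\phi_{s_I}^{-1}Y$. The sets $L^{-qn}(B+y)$ are disjoint subsets of $T_1$, and $\zeta$ preserves $\mu$. Hence
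\[
\mu(Y\cap\phi_{s_I}^{-1}Y)\geq c_K\,\mu(Y).
\]
Choose $B$ so that $\mu(Y)\leq c_K/2$. Then $\langle f\circ\phi_{s_I},f\rangle\geq c_K\mu(Y)/2$ for every $I$. The points $s_I$ are $|v|/2$-separated, and $C_{R-1}$ contains at least $\binom{\lfloor c\log R\rfloor}{K}$ of them when $R$ is large. Uniform continuity finishes the proof.
\end{proof}

\subsection{Consequences}
Call a Borel set $\mathcal E\subset\R^d$ \textbf{exceptional} if $\mu(Y\cap\phi_s^{-1}Y')\to\mu(Y)\mu(Y')$ as $|s|\to\infty$ outside $\mathcal E$, for all Borel sets $Y,Y'\subseteq\X$.

\begin{corollary}\label{cor:exceptional}
Let $\zeta$ be strongly totally non-Pisot with every line ergodic, and let $\Phi$ be a positive function. There is an exceptional set $\mathcal E$ with $\vol(\mathcal E\cap C_R)\leq\Phi(R)$ for all large $R$ if and only if
\[
\Phi(R)/(\log R)^K\longrightarrow\infty\qquad\text{for every }K.
\]
\end{corollary}

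\begin{proof}
An exceptional set contains all but a bounded part of each set $S_\epsilon(f,f)$ from Proposition \ref{prop:lower}(a). So the condition is necessary.

Conversely, enumerate as $S^{(1)},S^{(2)},\dots$ the sets $S_{1/n}(f,g)$, where $n\geq1$ and $f,g$ run over countable dense subsets of the unit balls of $L^2_0$ and $L^2$. By Theorem \ref{thm:main}(a) there are $R_j$ such that $\vol(S^{(j)}\cap C_R)\leq2^{-j}\Phi(R)$ for $R\geq R_j$. The set $\mathcal E=\bigcup_j(S^{(j)}\setminus C_{R_j})$ is exceptional and has the required size.
\end{proof}

Blum and Hanson \cite{BH} showed that a transformation is strongly mixing exactly when the mean ergodic theorem holds along every increasing sequence. Our systems are not strongly mixing, but they have this property for all separated sequences that do not grow too fast, including all those of polynomial growth.

\begin{corollary}
Let $\zeta$ be strongly totally non-Pisot with every line ergodic, and let $f\in L^2_0$.
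\begin{itemize}
\item[(a)] Let $s_1,s_2,\dots\in\R^d$ satisfy $\inf_{i\neq j}|s_i-s_j|>0$ and $|s_j|\leq\exp(j^{o(1)})$. Then $\frac1N\sum_{j=1}^Nf\circ\phi_{s_j}\to0$ in $L^2$.
\item[(b)] If $f\neq0$, then $\inf_{|s|\geq1}\|f\circ\phi_s-f\|_2>0$. In particular the action is mildly mixing.
\end{itemize}
\end{corollary}

\begin{proof}
Assume $\|f\|_2=1$.

(a) Let $g_N$ be the average, and fix $\epsilon>0$. Then
\[
\|g_N\|_2^2\leq2\epsilon+\frac1N\#\{j\leq N : s_j\in S_{2\epsilon}(f,g_N)\}.
\]
Each $s_j$ counted here is the center of a ball contained in $S_\epsilon(f,g_N)$, whose radius is independent of $j$ and $N$. These balls may be taken disjoint. Since Theorem \ref{thm:main}(a) is uniform in $g$, their number is at most $N^{o(1)}$.

(b) Let $n\geq0$ be the least integer with $|L^{-n}s|\leq1$, so that $|L^{-n}s|\geq\|L\|^{-1}$. Apply Lemma \ref{lem:branch} with $\eta=\|L\|^{-1}$, $t_0=0$, $t_1=L^{-n}s$, $u_0=f$ and $u_1=f\circ\phi_s$.
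\end{proof}

\end{document}
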